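\documentclass[journal]{IEEEtran}
\usepackage{algorithm}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheoremstyle{hyp}{}{}{\itshape}{}{\bfseries}{.}{ }{#1#2\thmnote{ (#3)}}
\theoremstyle{hyp}
\newtheorem{hypothesis}{A}

\def\by{\boldsymbol{y}}
\def\bx{\boldsymbol{x}}
\def\bz{\boldsymbol{z}}
\def\bu{\boldsymbol{u}}
\def\bv{\boldsymbol{v}}
\def\bw{\boldsymbol{w}}
\def\be{\boldsymbol{e}}
\def\bd{\boldsymbol{d}}
\def\bB{\boldsymbol{B}}
\def\bG{\boldsymbol{\Gamma}}
\def\bxi{\boldsymbol{\xi}}
\def\beps{\boldsymbol{\epsilon}}
\def\bone{\boldsymbol{1}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Tm{T_{\mathrm{max}}}
\def\hV{\widehat V}
\def\oV{\overline V}
\def\oS{\overline S}
\DeclareMathOperator{\sd}{sd}
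\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Finite-sample control of hyperspectral target detection under unknown noise law and unknown spatial dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Faint sources are often selected by comparing the positive and negative excursions of a data cube. This comparison needs no noise model, but it is known to fail when the pixels are dependent. In this study, the usual assumption of weak dependence is replaced by a bound computed from the cube itself. The resulting procedures control the false discovery proportion in finite samples for every symmetric, stationary, log-concave noise. Its law and its covariance are unknown, no mixing is assumed, and a heavy-tailed component of known range may be added. When the covariance decays at any polynomial rate, this robustness is asymptotically free: for every number of targets between a power of $\log n$ and $o(n)$, where $n$ is the number of pixels, the power of the oracle max-test is attained. For smooth light-tailed noise, a second procedure attains the power of the best pixelwise rule without any dictionary. Symmetry and stationarity alone are shown to be insufficient.
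\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{ deep} hyperspectral observation yields one cube, with no ground truth and often no source-free copy. To search such a cube for faint emission lines, Bacher, Meillier, Chatelain and Michel \cite{bacher} proposed a max-test over a coherent non-negative dictionary. They learned its null distribution from the sign-reversed data, with the aim of controlling the false discovery rate (FDR) \cite{bh}. The problem that they posed has four features:
\begin{itemize}
\item the targets are non-negative, weak and variable;
\item the noise is symmetric and stationary, with an unknown law;
\item its spatial dependence is unknown;
\item all calibration must come from the cube being tested.
\end{itemize}
Their null estimate is consistent under a weak dependence assumption and two zero assumptions. FDR control is supported by an asymptotic argument and by simulations, but is not proved. Related mirror methods are in use in astronomy \cite{serra,comet,origin}.

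Existing finite-sample guarantees give up at least one of these features. The mirror threshold of Barber and Cand\`es \cite{bc,acc} handles an unknown symmetric null, provided that the null signs are conditionally independent. Other methods for unknown nulls use independent Gaussian observations \cite{rv} or repeated measurements \cite{du,tian}. Methods for dependent tests need known null marginals, and in addition a logarithmic correction or a positivity condition \cite{by}, a joint model \cite{fl}, or a dependency graph \cite{nf}. Even with known marginals, Gaussian correlation can invalidate the Benjamini--Hochberg procedure \cite{dob,lei}. Asymptotic results \cite{sts,wu} take weak dependence as a hypothesis.

The closest recent work is that of Zhang \cite{zhang}. He shows that the FDR of the mirror threshold tends to $1/2$ for any fixed positive Gaussian equicorrelation. He also shows that it can be near $1$ for uncorrelated scores, and that no monotone rule based on the two tail counts alone can repair it. His corrections use outside information: bounds on the conditional odds of the signs, calibration data, or a specified Gaussian model.

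We show that no such information is needed for a large nonparametric class, which contains every centered stationary Gaussian noise. The paper establishes three results:
\begin{itemize}
\item a mirror bound on the number of false detections that holds in finite samples, for all thresholds at once, whatever the strength of the dependence (theorem \ref{th:main});
\item the asymptotic attainment of oracle power by the resulting procedures, even under long-range dependence (theorems \ref{th:max} and \ref{th:all});
\item the impossibility of such guarantees when any of the three structural assumptions is dropped (proposition \ref{prop:nec}).
\end{itemize}
To our knowledge, these are the first procedures with a finite-sample guarantee and oracle power that use a single field whose null law and dependence are both unknown.

The proof has two steps. First, a log-concave variable is rarely much smaller than its standard deviation, whatever its mean. Unknown sources therefore cannot hide strong noise correlations, and the empirical autocovariances give a valid upper bound on them. Second, for log-concave noise this second-order information controls the fluctuations of exceedance counts. Here we use the Kannan--Lov\'asz--Simonovits (KLS) conjecture \cite{kls}, which has recently been proved \cite{bkl,sz,bk}. The passage from a Poincar\'e inequality to exponential tails \cite{gm,bl}, the colouring argument \cite{janson} and the use of simultaneous bounds on false discoveries \cite{gw,gs} are classical.

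Section \ref{sec:method} builds the procedures and proves their validity. Section \ref{sec:appli} studies their power for sparse targets, and section \ref{sec:conclu} concludes. The longer proofs are in the appendix.

\subsection*{Notations}
Pixels $i$ range over the grid $\mathcal G=\{1,\ldots,N\}^2$, with $N$ even and $n=N^2$. Vectors and matrices are in bold. The Euclidean norm is $|\cdot|$, the maximum norm is $|\cdot|_\infty$, and the operator norm is $\|\cdot\|$. The standard deviation is written $\sd$, and $t_+=\max(t,0)$.

\section{Detection method}
\label{sec:method}

\subsection{Testing problem}

The spectrum observed at pixel $i$ is
\begin{align*}
\by_i=\bx_i+\beps_i\in\R^l,\qquad \beps_i=\bz_i+\bu_i .
\end{align*}
The signals $\bx_i$ are deterministic. In this section they are arbitrary in number, sign and amplitude. The null pixels form the set $I_0=\{i:\bx_i=0\}$. If a procedure detects $R$ pixels, of which $V$ are null, its false discovery proportion is $\mathrm{FDP}=V/\max(R,1)$, and $\mathrm{FDR}=E[\mathrm{FDP}]$.

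\begin{hypothesis}[Symmetry]
For each $i$, the vectors $\beps_i$ and $-\beps_i$ have the same law.
\end{hypothesis}
\begin{hypothesis}[Shape]
The field $\bz=(\bz_i)_{i\in\mathcal G}$ has a log-concave law on $\R^{nl}$, possibly degenerate. The field $\bu$ is independent of $\bz$ and is $r$-dependent for a known integer $r\ge0$: its restrictions to two sets of pixels at maximum-norm distance greater than $r$ are independent.
\end{hypothesis}
\begin{hypothesis}[Stationarity]
$\mathrm{Cov}(\bz_i,\bz_{i+h})=\bG(h)$ depends only on the lag $h$.
\end{hypothesis}

Nothing is assumed about the size or the decay of $\bG$. The field $\bz$ may be any stationary Gaussian field, including one with random offsets or stripes. It may also be a stationary linear filtering of Laplace, logistic or uniform noise by an unknown kernel. The field $\bu$ needs neither moments nor stationarity. The Gaussian noise that \cite{bacher} expects in real cubes corresponds to $\bu=0$, and the locally smoothed Student noise simulated there corresponds to $\bz=0$.

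\subsection{Test statistics}

A \emph{score} is a $1$-Lipschitz function $T:\R^l\to\R$. The main example is the max-test of \cite{bacher},
\begin{align*}
\Tm(\by)=\max_{\bd\in\mathcal D}\,\langle \bd,\by\rangle ,
\end{align*}
where $\mathcal D$ is a finite dictionary of non-negative unit vectors. Its mirror $\Tm(-\by)$ is the opposite min statistic. For a score $T$ and a threshold $t$, the number of false detections is
\begin{align*}
V(T,t)=\#\{i\in I_0:\ T(\by_i)\ge t\}.
\end{align*}
We soften the threshold over a width $b>0$ by means of
\begin{align*}
g^T_{t,b}(\by)=\exp\bigl\{-(t-T(\by))_+/b\bigr\},
\end{align*}
and we let $g^T_{t,0}$ be the indicator of $\{T\ge t\}$. This function decreases with $t$ and increases with $b$. For $b>0$ its logarithm is $(1/b)$-Lipschitz.

\subsection{Learning the dependence}

For $1\le k\le n$, define
\begin{align*}
\vartheta_k=\max_{\bv}\ \frac1k\,\sd\Bigl(\sum_i\langle \bv_i,\bz_i\rangle\Bigr),
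\end{align*}
where $|\bv_i|\le1$ and at most $k$ of the $\bv_i$ are non-zero. This is the largest standard deviation of an average over $k$ pixels. It is of order $k^{-1/2}$ for white noise, and does not tend to zero if the pixels share a common factor.

To bound $\vartheta_k$, set to zero the $\lfloor n/(16k)\rfloor$ spectra of largest norm, with ties broken in a fixed order. Call the result $\by^\circ$, and extend it by zero outside $\mathcal G$. Put
\begin{align*}
\widehat\bG(h)=\frac1n\sum_i \by^\circ_i(\by^\circ_{i+h})^{\top},\qquad h\in\Z^2 ,
\end{align*}
and let $\widehat\gamma_k^{\,2}$ be the mean of the $k$ largest of the numbers $\|\widehat\bG(h)\|$. The trimming keeps bright sources from inflating $\widehat\gamma_k$.

\begin{lemma}[Dependence bound]
\label{le:cert}
Under A2 and A3, for any signals and any $\delta\in(0,1)$,
\begin{align*}
\Pr\bigl(\vartheta_k>128\,\widehat\gamma_k/\delta\bigr)\le\delta/2 .
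\end{align*}
\end{lemma}
\begin{proof}
Assume $\vartheta_k>0$ and let $\bv$ attain the maximum. Cut $\mathcal G$ into four equal squares. By the triangle inequality, the restriction $\bw$ of $\bv$ to one of them satisfies
\begin{align*}
\sigma:=\sd\Bigl(\sum_i\langle\bw_i,\bz_i\rangle\Bigr)\ge k\vartheta_k/4 .
\end{align*}
Fix a set of $n/4$ shifts $h$ that keep this square inside $\mathcal G$, and put $Y_h=\sum_i\langle\bw_i,\by_{i+h}\rangle$. Given $\bu$, each $Y_h$ is log-concave, with standard deviation $\sigma$ by A3. Its density is therefore at most $1/\sigma$ \cite[Lemma 5.5]{lv}, so that $\Pr(|Y_h|\le\delta\sigma/8)\le\delta/4$. By Markov's inequality, with probability at least $1-\delta/2$, more than $n/8$ of these shifts have $|Y_h|>\delta\sigma/8$.

At most $k\cdot n/(16k)=n/16$ shifts bring the support of $\bw$ onto a trimmed pixel. On the same event, we thus have
\begin{align*}
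\frac n{16}\Bigl(\frac{\delta\sigma}8\Bigr)^2
&\le\sum_{h\in\Z^2}\Bigl(\sum_i\langle\bw_i,\by^\circ_{i+h}\rangle\Bigr)^2\\
&=n\sum_{i,i'}\bw_i^{\top}\widehat\bG(i'-i)\bw_{i'}\le nk^2\widehat\gamma_k^{\,2}.
\end{align*}
The last step holds because each of the at most $k$ relevant indices $i$ involves at most $k$ distinct lags. Hence $\sigma\le32k\widehat\gamma_k/\delta$.
\end{proof}

\subsection{Learning the null counts}

We use the KLS theorem in the following form \cite[Theorem 1.1]{bkl} (see also \cite{sz,bk}). There is an absolute constant $\psi$ such that
\begin{align}
\mathrm{Var}\,\phi(\bxi)\le\psi^2\,E|\nabla\phi(\bxi)|^2
\label{eq:kls}
\end{align}
for every centered log-concave vector $\bxi$ with identity covariance, in any dimension, and every Lipschitz function $\phi$.

\begin{lemma}[Relative concentration of soft counts]
\label{le:conc}
Assume A2. Let $0<\eta\le1$, $L\ge1$, $b>0$ and $\kappa\ge k$ satisfy
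\begin{align*}
b\ge\psi\vartheta_kL/\eta,\qquad \kappa\ge4(r+1)^2L/\eta^2 .
\end{align*}
Let $F=\sum_{i\in I}g_i(\beps_i)$, where $I\subset\mathcal G$ and each $g_i:\R^l\to(0,1]$ has a $(1/b)$-Lipschitz logarithm. Then
\begin{align*}
\Pr\Bigl(\Bigl|\log\frac{\kappa+F}{\kappa+EF}\Bigr|>2\eta\Bigr)\le8e^{-L}.
\end{align*}
\end{lemma}
\begin{proof}
See appendix \ref{app:conc}.
\end{proof}

The error here is relative, so the lemma remains useful when only a tiny fraction of the pixels exceeds the threshold.

As the number of targets is unknown, we work at several scales $j=1,2,\ldots$. Fix $\delta\in(0,1)$ and, for each $j$, a family $\mathcal T_j$ of $K_j$ scores. Set
\begin{align*}
\kappa_j&=\lceil n2^{-j}\rceil, & k_j&=\min\{\kappa_j,\lfloor2^{j/2}\rfloor\},\\
\delta_j&=\delta/(2j^2), & L_j&=\log(64j^2K_j/\delta_j).
\end{align*}
Call $j$ \emph{usable} if $\kappa_j\ge4(r+1)^2j^2L_j$. There are $O(\log n)$ usable scales. For each of them, define a data-driven width and a mirror count:
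\begin{align}
\widehat b_j&=128\,\psi\,jL_j\,\widehat\gamma_{k_j}/\delta_j,\nonumber\\
\hV_j(T,t)&=e^{5/j}\Bigl(\kappa_j+\sum_{i\in\mathcal G}g^T_{t,\widehat b_j}(-\by_i)\Bigr).
\label{eq:vhat}
\end{align}
When the data show strong correlations, $\widehat b_j$ is large and the count becomes conservative. Otherwise the sum in \eqref{eq:vhat} is close to the usual number of negative detections.

\begin{theorem}[Mirror bound]
\label{th:main}
Assume A1--A3, with arbitrary signals. With probability at least $1-\delta$,
\begin{align*}
V(T,t)\le\hV_j(T,t)
\end{align*}
simultaneously for all usable $j$, all $T\in\mathcal T_j$ and all $t\in\R$.
\end{theorem}
\begin{proof}
We show that scale $j$ fails with probability at most $\delta_j$. This suffices, as $\sum_j\delta_j<\delta$. Drop the index $j$ from $k,\kappa,K,L$, and put $\eta=1/j$ and $b_*=\psi\vartheta_kL/\eta$.

Fix $b>0$ with $b\ge b_*$, and fix $T\in\mathcal T_j$. Let
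\begin{align*}
F_\pm(t)=\sum_{i\in I_0}g^T_{t,b}(\pm\beps_i).
\end{align*}
By A1, these two sums have the same mean $\mu(t)$. The function $\mu$ is continuous and decreases from $|I_0|$ to $0$. For each integer $m\ge1$ with $\kappa e^{m\eta}<\kappa+|I_0|$, choose $t_m$ such that $\kappa+\mu(t_m)=\kappa e^{m\eta}$. This gives points $t_1>\cdots>t_J$, with
\begin{align*}
J\le j\log(1+2^j)\le2j^2 .
\end{align*}
Add $t_0=+\infty$ and $t_{J+1}=-\infty$, where $F_\pm$ equal $0$ and $|I_0|$, respectively.

Apply lemma \ref{le:conc} to each $F_\pm(t_m)$, $1\le m\le J$, and each of the $K$ scores. The total failure probability is at most $32j^2Ke^{-L}=\delta_j/2$. Outside this event, for $t_{m+1}\le t\le t_m$,
\begin{align*}
V(T,t)&\le\kappa+F_+(t_{m+1})\le e^{2\eta}\bigl(\kappa+\mu(t_{m+1})\bigr)\\
&\le e^{3\eta}\bigl(\kappa+\mu(t_m)\bigr)\le e^{5\eta}\bigl(\kappa+F_-(t)\bigr).
\end{align*}
Thus, with probability at least $1-\delta_j/2$,
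\begin{align}
V(T,t)\le e^{5\eta}\Bigl(\kappa+\sum_{i\in\mathcal G}g^T_{t,b}(-\by_i)\Bigr)\quad\text{for all }T,t.
\label{eq:fixedb}
\end{align}
This holds in particular for $b=b_*$. If $b_*=0$, it follows by letting $b\downarrow0$, since the events \eqref{eq:fixedb} then decrease. Finally, lemma \ref{le:cert} gives $\widehat b_j\ge b_*$ with probability at least $1-\delta_j/2$, and the right-hand side of \eqref{eq:fixedb} increases with $b$.
\end{proof}

\subsection{Error control}

The first procedure keeps the max-test statistic of \cite{bacher} and changes its calibration.

\begin{algorithm}[H]
\caption{Max-test with learned dependence}
\label{alg:max}
\emph{Input:} levels $q,\delta\in(0,1)$, range $r$, dictionary $\mathcal D$
\begin{enumerate}
\item with $\mathcal T_j=\{\Tm\}$, compute $\hV(t)=\min_j\hV_j(\Tm,t)$ over the usable scales ($+\infty$ if there are none);
\item find the smallest observed value $\widehat t$ of $\Tm$ such that $\hV(\widehat t)\le q\,\#\{i:\Tm(\by_i)\ge\widehat t\}$;
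\item detect the pixels with $\Tm(\by_i)\ge\widehat t$, or none if there is no such value.
\end{enumerate}
\end{algorithm}

The second procedure learns the detection region. The \emph{cells} of scale $j$ are the half-open cubes of side $j^{-3}$ that partition $[-j^2,j^2)^l$, together with the set $Q_\infty$ of vectors having some coordinate at least $j^2$. They are disjoint, and there are $K_j=(2j^5)^l+1$ of them. Let $\mathcal T_j$ consist of the scores $T_Q=-\dist(\cdot,Q)$, one for each cell $Q$. Write
\begin{align*}
R_Q=\#\{i:\by_i\in Q\},\qquad \hV_Q=\hV_j(T_Q,0).
\end{align*}

\begin{algorithm}[H]
\caption{Detection without a dictionary}
\label{alg:all}
\emph{Input:} levels $q,\delta\in(0,1)$, range $r$
\begin{enumerate}
\item call a set $\mathcal S$ of cells of one usable scale \emph{feasible} if $\sum_{Q\in\mathcal S}\hV_Q\le q\sum_{Q\in\mathcal S}R_Q$ (the empty set is feasible);
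\item choose a feasible set that maximizes $\sum_{Q\in\mathcal S}(R_Q-\hV_Q)$;
\item detect the pixels whose spectra fall in these cells.
\end{enumerate}
\end{algorithm}

\begin{corollary}
\label{cor}
Under A1--A3, for every $n$ and all signals, both algorithms satisfy
\begin{align*}
\Pr(\mathrm{FDP}>q)\le\delta\qquad\text{and}\qquad\mathrm{FDR}\le q+\delta .
\end{align*}
\end{corollary}
\begin{proof}
On the event of theorem \ref{th:main}, the number of false detections is at most $\hV(\widehat t)$ for Alg. \ref{alg:max}, and at most $\sum_{Q\in\mathcal S}\hV_Q$ for Alg. \ref{alg:all}. Hence $\mathrm{FDP}\le q$ on that event.
\end{proof}

\emph{Remark 1:} The constant $\psi$ enters only through \eqref{eq:kls} for the whitened field $\bz$. For Gaussian $\bz$ one may take $\psi=1$. The results of this section also hold with $\psi$ replaced by Klartag's earlier bound $C\sqrt{\log(nl)}$ \cite{klartag}.

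\emph{Remark 2:} It is enough that A1--A3 hold conditionally on a latent variable. This covers random signals independent of the noise. It also covers a random global gain, and so multivariate Student fields with any stationary scale matrix.

\emph{Remark 3:} In \cite{bacher} the dictionary is built from the data. Theorem \ref{th:main} allows this if the dictionary is rounded to a member of a finite list fixed in advance. The length of the list enters only through its logarithm.

\subsection{Necessity of the assumptions}

Let $P_A$ be the law of $\by_i=A\zeta_i\bd+\bw_i$. Here $\bd$ is a non-negative unit vector, the $\bw_i$ are standard Gaussian vectors, the $\zeta_i$ are Bernoulli variables of mean $n^{-1/2}$, and all of these are independent. For $A\ge A_0=3\sqrt{\log n}$, a fixed threshold separates targets from noise with probability tending to one. The next result shows that even these bright targets are lost once an assumption is dropped.

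\begin{proposition}
\label{prop:nec}
Suppose that a procedure has $\mathrm{FDR}\le\alpha$ for noise-only data from every law in one of these classes:
\begin{enumerate}
\item symmetric, strictly stationary fields with a finite but unspecified range of dependence;
\item centered Gaussian fields, not necessarily stationary;
\item fields of i.i.d. spectra, not necessarily symmetric.
\end{enumerate}
Then $\inf_{A\ge A_0}P_A(R>0)\le2\alpha$.
\end{proposition}
\begin{proof}
For noise-only data, $\mathrm{FDR}=\Pr(R>0)$.

For class 1, extend $\by\sim P_A$ to an i.i.d. field on $\Z^2$. Let $\sigma_i$ be the sign of the sum of an independent Gaussian white noise over a square of fixed size centered at $i$. The field $(\sigma_i\by_i)$ belongs to the class. As the square grows, the probability that $\sigma_i=1$ on all of $\mathcal G$ tends to $1/2$. Hence $\alpha\ge P_A(R>0)/2$.

For class 2, let $G$ be an independent centered Gaussian variable. Given $\zeta$, the field $(G\zeta_i\bd+\bw_i)$ belongs to the class. Averaging over $\zeta$ gives $\alpha\ge\Pr(G\ge A_0)\inf_{A\ge A_0}P_A(R>0)$. Let the variance of $G$ tend to infinity.

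Class 3 contains $P_A$ itself.
\end{proof}

Each law in class 1 satisfies the symmetry, stationarity and weak dependence assumptions of \cite{bacher}. Those assumptions alone therefore cannot support a useful finite-sample guarantee, for any procedure.

\section{Application to sparse hyperspectral targets}
\label{sec:appli}

\subsection{Data model and oracle}

We now let $n\to\infty$, with $l$, $r$, $q$, $\delta$ and $\mathcal D$ fixed. The signals and the joint law of the noise may change with $n$. Let $s=n-|I_0|$ be the number of targets. The following assumptions are used only to study power.

\begin{hypothesis}[Non-negative targets]
All coordinates of all $\bx_i$ are non-negative.
\end{hypothesis}
\begin{hypothesis}[Decay of covariance]
All $\beps_i$ have the law of one vector $\beps$, which does not depend on $n$, has a density $f$, and satisfies $E|\beps|^3<\infty$. For some constants $C_0$ and $\nu>0$, we have $\|\bG(h)\|\le C_0(1+|h|)^{-\nu}$.
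\end{hypothesis}

Since $\nu$ can be arbitrarily small, the covariance need not be summable. The targets may have any shapes, amplitudes and positions. Neither algorithm uses $f$, $\nu$ or $s$.

For a Borel set $A\subset\R^l$, the rule that detects the pixels with $\by_i\in A$ has expected numbers of false and true detections
\begin{align*}
\oV(A)&=(n-s)\Pr(\beps\in A),\\
\oS(A)&=\sum_{i\notin I_0}\Pr(\bx_i+\beps\in A).
\end{align*}
As in \cite{sc}, we say that $A$ has \emph{level} $q'$ if
\begin{align*}
\oV(A)\le q'\bigl(\oV(A)+\oS(A)\bigr).
\end{align*}
An oracle that knows $f$ and the signals can choose the set of level $q'$ with the largest $\oS(A)$. Let $S$ be the number of true detections of an algorithm. We say that the algorithm \emph{matches} a sequence of sets $A_n$ if
\begin{align*}
\Pr\bigl(S\ge\oS(A_n)-cs\bigr)\longrightarrow1\quad\text{for every }c>0 .
\end{align*}

\subsection{Detection with a dictionary}

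\begin{theorem}
\label{th:max}
Assume A1--A5. There is a constant $C$, depending only on $\nu$ and $l$, such that the following holds whenever
\begin{align}
s\ge(\log n)^C\qquad\text{and}\qquad s/n\to0 .
\label{eq:range}
\end{align}
For every $q'<q$, Alg. \ref{alg:max} matches every sequence of sets $A_n=\{\Tm\ge t_n\}$ of level $q'$.
\end{theorem}
\begin{proof}
See appendix \ref{app:max}.
\end{proof}

Given a target FDR $\alpha$ and any $q'<\alpha$, choose $q>q'$ and $\delta>0$ with $q+\delta=\alpha$. Then Alg. \ref{alg:max} has $\mathrm{FDR}\le\alpha$ for every $n$ under A1--A3. Under the conditions of the theorem, it is also asymptotically as powerful as the oracle max-test of level $q'$. No zero assumption is needed.

\subsection{Detection without a dictionary}

The max-test need not be the best use of a spectrum. To compete with all detection regions, we add a regularity assumption, which holds for Gaussian, Laplace and logistic spectra.

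\begin{hypothesis}[Smooth, light-tailed noise]
The density $f$ is positive. For some $c_0>0$ and $C_0$, we have $Ee^{c_0|\beps|}<\infty$ and
\begin{align*}
|\log f(\by)-\log f(\by')|\le C_0(1+|\by|)\,|\by-\by'|
\end{align*}
whenever $|\by-\by'|\le1$.
\end{hypothesis}

\begin{theorem}
\label{th:all}
Assume A1--A6 and \eqref{eq:range}. For every $q'<q$, Alg. \ref{alg:all} matches every sequence of Borel sets $A_n$ of level $q'$.
\end{theorem}
\begin{proof}
See appendix \ref{app:all}.
\end{proof}

The competitors include the max-test for every dictionary, the spectral angle detector, and the likelihood ratio rule built from the true noise density and the true target spectra.

\subsection{Spatial pre-processing}

Suppose that the whole field $\beps$ has the same law as its opposite. Convolve the cube with a fixed kernel of finite support, such as the instrument response, and keep a subgrid on which the kernel fits. Then A1--A3 still hold, with $r$ increased by the diameter of the kernel.

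The same is true if each spectrum is replaced by the stacked spectra of a fixed patch around it. The null hypothesis is then that the patch contains no signal. When A4--A6 hold for the patches, theorem \ref{th:all} says that Alg. \ref{alg:all} is asymptotically as powerful as any rule that applies one fixed test to each patch. In this sense it also learns the local spatial structure of the targets.

\section{Conclusions}
\label{sec:conclu}

Errors can be controlled in finite samples from a single cube, although neither the noise law nor its spatial dependence is known. For symmetric, stationary, log-concave noise, the cube itself provides a valid bound on the dependence, and a softened mirror count turns this bound into control of the false discovery proportion. For sparse non-negative targets and polynomially decaying covariance, the asymptotic loss of power against an oracle is zero.

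The results are theoretical, and no experiment is reported. The numerical constants and the exponent $C$ in \eqref{eq:range} are large, and would have to be reduced before the procedures could be useful on cubes of current sizes. The number of cells in Alg. \ref{alg:all} is exponential in $l$. The best attainable power remains open when there are fewer targets than \eqref{eq:range} allows, and when they fill a fixed fraction of the field. Corollary \ref{cor} holds in both cases.

\appendix

\subsection{Proof of lemma \ref{le:conc}}
\label{app:conc}

\subsubsection{Two preliminary inequalities}
Write $\bz=E\bz+\bB\bxi$, where $\bxi$ is log-concave and centered, with identity covariance. (If $\bz$ is constant, then $F=E[F\mid\bu]$ and only the last step below is needed.) For a field $\be$, let $\|\be\|_{(k)}$ be the mean of the $k$ largest of the norms $|\be_i|$. This is a norm, and $k\|\be\|_{(k)}$ is the maximum of $\langle\bv,\be\rangle$ over the fields $\bv$ that define $\vartheta_k$. Since $|\bB^{\top}\bv|=\sd\langle\bv,\bz\rangle\le k\vartheta_k$, we have
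\begin{align}
\|\bB\bxi'\|_{(k)}\le\vartheta_k|\bxi'|\qquad\text{for every vector }\bxi'.
\label{eq:topk}
\end{align}

Next, let $\chi$ be a bounded $(1/\psi)$-Lipschitz function with $E\chi(\bxi)=0$, and let $M(\lambda)=Ee^{\lambda\chi(\bxi)}$. Applying \eqref{eq:kls} to $e^{\lambda\chi/2}$ gives $M(\lambda)\le M(\lambda/2)^2/(1-\lambda^2/4)$ for $|\lambda|\le1$. Moreover $M(\pm2^{-m})^{2^m}\to1$ as $m\to\infty$. Iterating as in \cite{gm,bl},
\begin{align}
M(\pm1)\le\prod_{m\ge1}(1-4^{-m})^{-2^{m-1}}\le e^{2/3}<2 .
\label{eq:exp}
\end{align}

\subsubsection{The log-concave part}
Condition on $\bu$, and put $\phi=\log(\kappa+F)$. For any weights $g_i\in[0,1]$ and any field $\be$,
\begin{align*}
\sum_{i\in I}g_i|\be_i|\le\Bigl(k+\sum_{i\in I}g_i\Bigr)\|\be\|_{(k)} .
\end{align*}
Indeed, the $k$ largest $|\be_i|$ contribute at most $k\|\be\|_{(k)}$, and every other $|\be_i|$ is at most $\|\be\|_{(k)}$. When $\bz$ moves along a line in the direction $\be$, the derivative of $\phi$ is thus bounded in absolute value, almost everywhere, by
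\begin{align*}
\frac{\sum_{i\in I}g_i(\beps_i)|\be_i|}{b(\kappa+F)}\le\frac{\|\be\|_{(k)}}b .
\end{align*}
By \eqref{eq:topk}, $\phi$ is a $(\vartheta_k/b)$-Lipschitz function of $\bxi$.

Let $p=L/\eta\ge1$. Then $p\phi$ is $(1/\psi)$-Lipschitz, and \eqref{eq:exp} applies to $p(\phi-\bar\phi)$, where $\bar\phi=E[\phi\mid\bu]$. Put $\bar F=E[F\mid\bu]$. Jensen's inequality gives
\begin{align*}
\bar\phi\le\log(\kappa+\bar F)\le p^{-1}\log E[e^{p\phi}\mid\bu]\le\bar\phi+p^{-1}\log2 .
\end{align*}
Hence $D=\phi-\log(\kappa+\bar F)$ satisfies $Ee^{pD}\le2$ and $Ee^{-pD}\le4$. It follows that $\Pr(|D|>\eta)\le6e^{-L}$.

\subsubsection{The local part}
Since $\bz$ and $\bu$ are independent, $\bar F$ is a sum of $[0,1]$-valued functions of the individual $\bu_i$. Split the pixels into $\Delta=(r+1)^2$ classes according to their coordinates modulo $r+1$. Within each class the terms are independent. A variable $X\in[0,1]$ satisfies $Ee^{\lambda X}\le\exp\{(e^\lambda-1)EX\}$. By H\"older's inequality over the classes \cite{janson}, and since $\lambda\le e^\lambda-1$,
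\begin{align*}
Ee^{\lambda(\kappa+\bar F)/\Delta}\le\exp\{(e^\lambda-1)(\kappa+EF)/\Delta\},\quad\lambda\in\R .
\end{align*}
For $|\lambda|\le1$ we have
\begin{align*}
1-e^\lambda+\lambda e^\lambda=\lambda^2\int_0^1te^{\lambda t}\,dt\ge\lambda^2/4 .
\end{align*}
Markov's inequality with $\lambda=\pm\eta$ now gives
\begin{align*}
\Pr\Bigl(\Bigl|\log\frac{\kappa+\bar F}{\kappa+EF}\Bigr|>\eta\Bigr)\le2e^{-\kappa\eta^2/(4\Delta)}\le2e^{-L}.
\end{align*}
Together with the bound on $D$, this proves the lemma. \hfill$\square$

\subsection{Preliminaries for the power theorems}
\label{app:prelim}

\subsubsection{Choice of a scale}
We may assume $\nu\le1$. Let $C_1=\max\{5l+1,800/\nu\}$, and take $C=2C_1+1$ in \eqref{eq:range}. Put $\Lambda=\log_2(n/s)$, which tends to infinity, and consider the scale
\begin{align*}
j=\lceil\Lambda+C_1\log_2\Lambda\rceil .
\end{align*}
Write $k,\kappa,K,L,\widehat b$ for its parameters. For large $n$ we have $s\ge\Lambda^{2C_1}$, and hence
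\begin{align*}
\Lambda^{C_1}/2\le k\le\kappa\le2s\Lambda^{-C_1}.
\end{align*}
Also $j\sim\Lambda$, $n\le2^js$, and $ks\le2^{j/2}s=o(n)$. For both algorithms, $L=O(\log j)$, $\kappa K=o(s)$ and $Ke^{-L}\to0$. In particular, $j$ is usable for large $n$.

\subsubsection{The dependence bound is small}
\begin{lemma}
\label{le:small}
Under A1--A3, A5 and \eqref{eq:range}, we have $\vartheta_k=O(k^{-\nu/4})$ and $\widehat\gamma_k=O_P(k^{-\nu/64})$.
\end{lemma}
\begin{proof}
By A5, the mean of the $m$ largest $\|\bG(h)\|$ is $O(m^{-\nu/2})$. Expanding the variance shows that $\vartheta_m^2$ is at most this mean. This gives the first claim, and also $\vartheta_n=O(n^{-\nu/4})$.

For a field $\bv$ on $\mathcal G$, let $\|\bv\|_2^2=n^{-1}\sum_i|\bv_i|^2$, and let $\widehat\bG_{\bv}(h)$ be its empirical autocovariance, defined in the same way as $\widehat\bG(h)$. By the Cauchy--Schwarz inequality,
\begin{align}
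\|\widehat\bG_{\bv}(h)-\widehat\bG_{\bw}(h)\|\le\|\bv-\bw\|_2\bigl(\|\bv\|_2+\|\bw\|_2\bigr).
\label{eq:cs}
\end{align}

\emph{Removing the targets.} Let $Z=n^{-1}\sum_i|\beps_i|^3=O_P(1)$. Let $B$ be the set of pixels that are trimmed or non-null. For large $n$ we have $|B|\le n/(8k)$, and $\by^\circ_i=\beps_i$ outside $B$. By H\"older's inequality,
\begin{align*}
n^{-1}\sum_{i\in B}|\beps_i|^2\le k^{-1/3}Z^{2/3}.
\end{align*}
At least $\lfloor n/(16k)\rfloor-s\ge n/(32k)$ of the trimmed pixels are null, and each of them has $|\beps_i|\ge\max_{i'}|\by^\circ_{i'}|$. Thus $\max_i|\by_i^\circ|^3\le32kZ$, and
\begin{align*}
n^{-1}\sum_{i\in B}|\by^\circ_i|^2\le(32kZ)^{2/3}/(8k).
\end{align*}
Therefore $\|\by^\circ-\beps\|_2=O_P(k^{-1/6})$.

\emph{Clipping the noise.} Let $\bw_i$ be the projection of $\beps_i$ onto the centered ball of radius $M=k^{\nu/16}$. Then $E\|\bw-\beps\|_2^2\le E|\beps|^3/M$. By \eqref{eq:cs},
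\begin{align*}
\sup_h\|\widehat\bG(h)-\widehat\bG_{\bw}(h)\|&=O_P(M^{-1/2}),\\
\sup_h\|E\widehat\bG_{\bw}(h)-E\widehat\bG_{\beps}(h)\|&=O(M^{-1/2}).
\end{align*}
The noise is centered by A1. Hence $\|E\widehat\bG_{\beps}(h)\|$ is at most $\|\bG(h)\|$ when $|h|_\infty>r$, and at most $E|\beps|^2$ for the remaining lags.

\emph{Fluctuations.} Let $G$ be one entry of one matrix $\widehat\bG_{\bw}(h)$. Adding $\be$ to $\bz$ changes $G$ by at most $2M\|\be\|_{(n)}$. By \eqref{eq:topk}, given $\bu$, $G$ is a Lipschitz function of $\bxi$ with constant $2M\vartheta_n=O(n^{-3\nu/16})$. By \eqref{eq:exp}, for some $c>0$,
\begin{align*}
\Pr\bigl(|G-E[G\mid\bu]|>n^{-\nu/8}\bigr)\le4\exp(-cn^{\nu/16}).
\end{align*}
Next, $nE[G\mid\bu]$ is a sum of at most $n$ terms, each bounded by $M^2$ and depending only on a pair $(\bu_i,\bu_{i+h})$. Each pair lies within distance $r$ of fewer than $\Delta'=3(2r+1)^2$ other pairs. The terms can thus be split into $\Delta'$ classes of independent variables. H\"older's inequality and Hoeffding's lemma give
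\begin{align*}
\Pr\bigl(|E[G\mid\bu]-EG|>n^{-\nu/8}\bigr)\le2\exp\Bigl(-\frac{n^{1-\nu/4}}{2\Delta'M^4}\Bigr),
\end{align*}
where $M^4\le n^{\nu/4}$. A union bound over the at most $4nl^2$ entries that can be non-zero yields
\begin{align*}
\sup_h\|\widehat\bG_{\bw}(h)-E\widehat\bG_{\bw}(h)\|=O_P(n^{-\nu/8}).
\end{align*}
Collecting these bounds, $\widehat\gamma_k^{\,2}=O(k^{-\nu/2})+O_P(M^{-1/2})=O_P(k^{-\nu/32})$.
\end{proof}

\subsubsection{From counts to probabilities}
Put $b=j^{-7}$ and $\beta=j^{-6}$. By lemma \ref{le:small} and the choice of $C_1$, we have $\vartheta_k=O(j^{-12})$ and $\widehat\gamma_k=O_P(j^{-12})$. As $\widehat b$ is $O(j^3\log j)$ times $\widehat\gamma_k$, we get $\Pr(\widehat b\le b)\to1$. Also, lemma \ref{le:conc} applies for large $n$ with this $b$ and with $\eta=1/j$.

For any score $T$,
\begin{align*}
g^T_{t,0}\le g^T_{t,b}\le g^T_{t-\beta,0}+e^{-j},\qquad\text{and}\qquad ne^{-j}\le\kappa .
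\end{align*}
Apply lemma \ref{le:conc} to $\sum_ig^T_{t,b}(-\by_i)$, and to $\sum_{i\in I}g^T_{t+\beta,b}(\by_i)$. For deterministic $T$, $t$ and $I$, we obtain
\begin{align}
\hV_j(T,t)&\le e^{7/j}\Bigl(2\kappa+\sum_{i\in\mathcal G}\Pr\bigl(T(-\by_i)\ge t-\beta\bigr)\Bigr),
\label{eq:up}\\
\sum_{i\in I}g^T_{t,0}(\by_i)&\ge e^{-2/j}\sum_{i\in I}\Pr\bigl(T(\by_i)\ge t+\beta\bigr)-2\kappa .
\label{eq:low}
\end{align}
Each holds on $\{\widehat b\le b\}$ outside an event of probability at most $8e^{-L}$. Hence any $O(K)$ of these inequalities hold together with probability tending to one.

Finally, let $\omega(\tau)$ be the supremum of $\int|f(\by+\bv)-f(\by)|\,d\by$ over $|\bv|_\infty\le\tau$. Since $f$ is integrable, $\omega(\tau)\to0$ as $\tau\to0$.

In both proofs below we fix $c>0$ and write $A=A_n$. We may assume $\oS(A)\ge cs$, as otherwise there is nothing to prove. The level condition gives $\oV(A)=O(s)$ and
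\begin{align}
(1-q)\oV(A)-q\oS(A)\le-(q-q')cs .
\label{eq:margin}
\end{align}

\subsection{Proof of theorem \ref{th:max}}
\label{app:max}

Write $T=\Tm$ and $v(t)=(n-s)\Pr(T(\beps)\ge t)$. Let $\tau_m=t_n+2m\beta$ for $0\le m\le2j^2$. The non-increasing function $\kappa+v$ takes its values in $[\kappa,e^{2j}\kappa]$. Hence some $m<2j^2$ satisfies
\begin{align*}
\kappa+v(\tau_m)\le e^{1/j}\bigl(\kappa+v(\tau_{m+1})\bigr).
\end{align*}
Put $t=\tau_m+\beta$ and $V_*=v(\tau_m)$. Then $V_*\le\oV(A)=O(s)$, and $v(t+\beta)\ge V_*-o(s)$.

The atoms and the signals are non-negative, so $T(-\by_i)\le T(-\beps_i)$ for all $i$. By A1 and \eqref{eq:up}, with probability tending to one,
\begin{align*}
\hV(t)\le e^{7/j}\Bigl(2\kappa+\frac{n}{n-s}V_*\Bigr)=V_*+o(s).
\end{align*}
By \eqref{eq:low} with $I=I_0$, at least $V_*-o(s)$ null pixels have $T(\by_i)\ge t$.

For the targets, let $\tau=t+\beta-t_n\le4j^{-4}$, and let $\bone$ be the vector of ones. Every atom satisfies $\langle\bd,\bone\rangle\ge1$, so $T(\by)\ge T(\by-\tau\bone)+\tau$. Thus
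\begin{align*}
\Pr\bigl(T(\by_i)\ge t+\beta\bigr)&\ge\Pr\bigl(T(\by_i-\tau\bone)\ge t_n\bigr)\\
&\ge\Pr\bigl(T(\by_i)\ge t_n\bigr)-\omega(\tau).
\end{align*}
By \eqref{eq:low} with $I=\mathcal G\setminus I_0$, at least $\oS(A)-o(s)$ targets have $T(\by_i)\ge t$.

Let $R(t)$ be the total number of pixels with $T(\by_i)\ge t$. By these three bounds and \eqref{eq:margin},
\begin{align*}
\hV(t)-qR(t)\le(1-q)V_*-q\oS(A)+o(s)<0
\end{align*}
with probability tending to one. Raising $t$ to the first observed score at or above it leaves $R(t)$ unchanged and does not increase $\hV(t)$. Alg. \ref{alg:max} therefore detects every pixel with $T(\by_i)\ge t$, and $S\ge\oS(A)-o(s)$. \hfill$\square$

\subsection{Proof of theorem \ref{th:all}}
\label{app:all}

Choose an integer $H\ge1$ so large that $\pi=\Pr(|\beps|_\infty>H)$ satisfies $(2^l+2)\pi<(q-q')c/2$. We work at the scale $j$ of appendix \ref{app:prelim}, whose cubes have side $a=j^{-3}$. For a cell $Q$, let $Q^+=\{\by:\dist(\by,Q)\le\beta\}$. For a cube $Q$, let $Q^-$ be the concentric cube of side $a-4\beta$, and put $Q_\infty^-=Q_\infty+2\beta\bone$. We use four facts.

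(a) By A6, $f$ varies by a factor $1+O(1/j)$ on $Q^+$, uniformly over the cubes $Q$. Since $\beta/a\to0$, it follows that $\oV(Q^\pm)=(1+o(1))\oV(Q)$ uniformly.

(b) By A6 and $n\le2^js$, we have $\oV(Q_\infty^+)=O(ne^{-c_0j^2})=o(s)$.

(c) For any $\bx$, the density of $\bx+\beps$ is within $2^l\omega(a)$, in $L^1$, of the function obtained by averaging it over each cube of the lattice $a\Z^l$.

(d) If the volume of a set $E$ tends to zero, then $\sup_{\bx}\Pr(\bx+\beps\in E)\to0$.

\subsubsection{Approximating the oracle by cells}
Let $\mathcal Q$ be the set of cubes whose points have some coordinate at least $H+1$. Let $U$ be the union of these cubes and $Q_\infty$. Suppose that $\bx\ge0$, $|\beps|_\infty\le H$ and $\bx+\beps\notin U$. For large $n$, the point $\bx+\beps$ then lies in $[-H,H+1)^l$. The part of $A$ in this fixed box has vanishing volume, because $\Pr(\beps\in A)=O(s/n)\to0$ and $f$ is bounded below on the box. By (d),
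\begin{align*}
\oS(A\setminus U)\le\pi s+o(s).
\end{align*}
For $Q\in\mathcal Q$, let $\theta_Q$ be the fraction of the volume of $Q$ that lies in $A$. By (a) and (c),
\begin{align*}
\sum_{Q\in\mathcal Q}\theta_Q\oV(Q)&\le\oV(A)+o(s),\\
\oS(Q_\infty)+\sum_{Q\in\mathcal Q}\theta_Q\oS(Q)&\ge\oS(A)-\pi s-o(s).
\end{align*}
Now maximize $\sum\theta_Q\oS(Q)$ over weights in $[0,1]$, without increasing $\sum\theta_Q\oV(Q)$. This linear program has a solution with at most one fractional weight. Dropping that cube costs $o(s)$ by (d). Let $\mathcal S$ consist of the cubes of weight one and of $Q_\infty$, and let $W$ be their union. Using (b),
\begin{align}
\oV(W)\le\oV(A)+o(s),\quad\oS(W)\ge\oS(A)-\pi s-o(s).
\label{eq:W}
\end{align}

\subsubsection{The set $\mathcal S$ is feasible}
A point belongs to at most $2^l+1$ of the sets $Q^+$, $Q\in\mathcal S$, and each point of these sets has a coordinate greater than $H$. For $\bx\ge0$, the event $-\bx-\beps\in Q^+$ therefore implies $|\beps|_\infty>H$. Sum \eqref{eq:up} over $\mathcal S$, with $T=T_Q$ and $t=0$. By A1, (a), (b) and $\kappa K=o(s)$, with probability tending to one,
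\begin{align*}
\sum_{Q\in\mathcal S}\hV_Q\le\oV(W)+(2^l+1)\pi s+o(s).
\end{align*}

Next apply \eqref{eq:low} with $I=\mathcal G$, $T=-\dist(\cdot,Q^-)$ and $t=-\beta$. Note that $\{T\ge-\beta\}\subset Q$ and $Q^-\subset\{T\ge0\}$. By (c), a target falls in the union of the sets $Q\setminus Q^-$, over all cubes, with probability at most $O(\beta/a)+2^l\omega(a)$. It falls in $Q_\infty\setminus Q_\infty^-$ with probability at most $\omega(2\beta)$. With (a) and (b), this gives
\begin{align*}
\sum_{Q\in\mathcal S}R_Q\ge\oV(W)+\oS(W)-o(s).
\end{align*}

By \eqref{eq:margin}, \eqref{eq:W} and the choice of $H$, with probability tending to one,
\begin{align*}
\sum_{Q\in\mathcal S}(\hV_Q-qR_Q)&\le\bigl((2^l+2)\pi-(q-q')c\bigr)s+o(s)<0,\\
\sum_{Q\in\mathcal S}(R_Q-\hV_Q)&\ge\oS(A)-(2^l+2)\pi s-o(s).
\end{align*}
Thus $\mathcal S$ is feasible, and the maximum in Alg. \ref{alg:all} is at least $\oS(A)-cs$.

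\subsubsection{The maximum bounds the true detections}
Let $V_Q$ be the number of null pixels in the cell $Q$. If $V_Q\le\hV_Q$ for all cells of all usable scales, then $S$ is at least the maximum in Alg. \ref{alg:all}. It remains to show that this event has probability tending to one.

Fix $j_0$. By the proof of theorem \ref{th:main}, the scales $j'>j_0$ fail with total probability at most $\sum_{j'>j_0}\delta_{j'}\le\delta/j_0$.

Let $Q$ be one of the finitely many cells of the scales $j'\le j_0$. Apply lemma \ref{le:conc}, with the parameters of appendix \ref{app:prelim}, to $\sum_{i\in I_0}g^{T_Q}_{0,b}(\pm\beps_i)$. Here $\kappa=o(n)$, and as $b\to0$ the function $g^{T_Q}_{0,b}$ tends to the indicator of $Q$ almost everywhere. It follows that $V_Q/n$ and $n^{-1}\#\{i\in I_0:-\by_i\in Q\}$ both converge in probability to $\Pr(\beps\in Q)$. Since
\begin{align*}
\hV_Q\ge2^{-j_0}n+\#\{i\in I_0:-\by_i\in Q\},
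\end{align*}
we get $\Pr(V_Q\le\hV_Q)\to1$. Letting $j_0\to\infty$ completes the proof. \hfill$\square$

\end{document}
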